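\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Optimal dimension dependence in high-dimensional\\ central limit theorems for spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

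\begin{abstract}
Let $S$ be a sum of independent centered random Hermitian $d\times d$ matrices $X_i$, and let $Z$ be its Gaussian analog. We bound $|P(S\preceq A)-P(Z\preceq A)|$ uniformly in $A$. For diagonal matrices this is the high-dimensional central limit theorem for hyperrectangles. We show that, under moment conditions of order $q\in(2,4]$, its optimal form survives the loss of commutativity. Given a blockwise version of the usual lower bound on the variances, the error is at most a constant times $\E\|Z\|\,\{(\log d)^{q-1}\sum_i\E\|X_i\|^q\}^{1/q}$. For normalized sums with four moments this is $(\log^5d/n)^{1/4}$, and a common factor improves it to $(\log^3d/n)^{1/4}$. These bounds are attained. With no condition on the covariance, we obtain the optimal Wasserstein bound for the largest eigenvalue, as well as Kolmogorov and bootstrap bounds in terms of its concentration function.
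\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent centered random Hermitian matrices of size $d$ with square-integrable entries. Put $S:=X_1+\dots+X_n$, and let $Z$ be the centered Gaussian Hermitian matrix with the same covariance structure. This paper studies
\[
\rho:=\sup_A|P(S\preceq A)-P(Z\preceq A)|,
\]
where $\preceq$ is the semidefinite order. A set of the form $\{x\in\R^\nu:\sum_kx_kA_k\preceq A_0\}$ is called a \emph{spectrahedron}. Thus $\rho$ is the error of the central limit theorem (CLT) over spectrahedra, in a form where the ambient dimension $\nu$ plays no role. Diagonal matrices give polyhedra, and in particular hyperrectangles. General matrices also give intersections of ellipsoids, sublevel sets of the largest eigenvalue and of the operator norm, and feasible sets of semidefinite programs.

The diagonal case is now well understood. \citet{CCK2013,CCK2017} discovered that the error depends on $d$ only through $\log d$, and obtained the rate $(\log^7(dn)/n)^{1/6}$ for normalized sums. \citet{Koike2019} lowered the power of the logarithm to $5$, and to $3$ under a common factor. The exponent $1/6$ was raised to $1/4$ by \citet{CCKK2022} and to $1/3$ by \citet{GZ2026}. For light tails, \citet{CCKK2026} and \citet{LM2026} reached $n^{-1/2}$ up to logarithms. The former paper also shows that, when the largest coordinate has only $q$ moments, the rate is $n^{-1/2+1/q}$ up to logarithms and cannot be improved.

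Much less is known when the matrices do not commute. Approximating a spectrahedron by a polyhedron replaces $\log d$ with a quantity of order at least $d$. Bounds for arbitrary convex sets \citep{Bentkus2005,Ling2026} grow polynomially in the ambient dimension. The universality theorems of \citet{BvH2024} and the comparison theorems of \citet{Tropp2025,Tropp2026} are logarithmic in $d$. However, their error terms for the extreme eigenvalue contain a weak variance parameter that dominates its standard deviation, so they locate this eigenvalue without determining its law. The closest distributional result is the invariance principle of \citet{AY2022}, which concerns sums of semidefinite matrices with random signs and has a non-optimal rate.

In this paper, we show that commutativity is irrelevant under moment conditions of order at most four. The optimal bound for hyperrectangles holds for spectrahedra of any size, with the same dependence on the moments, the dimension and the Gaussian width. In particular, the two dimension conditions of \citet{Koike2019}, namely $\log^5d=o(n)$ and $\log^3d=o(n)$, extend to spectrahedra. The bound also removes a logarithmic factor from the best known one for hyperrectangles.

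The commutative proofs control the Hessian of the smooth maximum through the largest entry of a covariance error. This step has no dimension-free analog for matrices. We replace it with two facts. First, by a theorem of \citet{Stahl2013}, the third derivative of the matrix smooth maximum is dominated by its second derivative. Second, a convex set has little Gaussian curvature in a thin boundary layer. The latter is a second-order version of Nazarov's inequality.

We do not settle the case of lighter tails. For bounded summands our rate remains $n^{-1/4}$, and we do not know whether the rate $n^{-1/2}$ holds for noncommuting matrices with logarithmic dependence on $d$.

Section \ref{sec:main} states the main results and Section \ref{sec:boot} treats the bootstrap. Section \ref{sec:lemma} contains the fundamental lemmas, from which the results are deduced in Sections \ref{sec:proof2} and \ref{sec:proof3}.

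\section*{Notation}

We assume $d\geq3$. The largest eigenvalue of $M$ is $\lambda(M)$, its operator norm is $\|M\|$, and $|\cdot|$ is the Euclidean norm. The derivative in the direction $H$ is $\partial_H$. We write $\E[Y;E]$ for $\E[Y1_E]$. The letters $C$ and $c_0$ denote positive universal constants that may change from line to line, and $O(a)$ is a quantity bounded in absolute value by $Ca$. For $q\in(2,4]$ we set
\[
\delta_q:=\Big\{(\log d)^{q-1}\sum_{i=1}^n\E\|X_i\|^q\Big\}^{1/q},\qquad
\gamma:=\E\|Z\|,\qquad \sigma:=\|\E S^2\|^{1/2}.
\]
A Gaussian or Rademacher series $G$ of Hermitian matrices of size $d'$ satisfies
\begin{equation}\label{eq:nck}
P(\|G\|\geq x)\leq2d'\exp\{-x^2/(2\|\E G^2\|)\},\qquad\text{hence}\qquad \E\|G\|^2\leq C\log(2d')\|\E G^2\|;
\end{equation}
see \citet[Theorem 4.1]{Tropp2012}. In particular, $\gamma\leq C\sigma\sqrt{\log d}$.

\section{Main results}\label{sec:main}

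Suppose that the $X_i$ are block diagonal for a fixed partition into $m$ blocks, and write $M^{(j)}$ for the $j$-th block of $M$. The number and sizes of the blocks are arbitrary, and $m=1$ is allowed. The supremum defining $\rho$ is taken over block diagonal Hermitian $A$, so that it concerns intersections of $m$ spectrahedra.

\begin{definition}
We say that $S$ has \emph{blockwise factors of size $\fa>0$} if there are real random variables $\zeta_1,\dots,\zeta_m$ such that
\[
\E\zeta_j^2\leq1\qquad\text{and}\qquad\E[\zeta_jS^{(j)}]\succeq\fa I\qquad(j=1,\dots,m).
\]
If one can take $\zeta_1=\dots=\zeta_m$, we say that $S$ has a \emph{common factor of size $\fa$}.
\end{definition}

For blocks of size one, the first condition is the usual assumption $\Var(S_{jj})\geq\fa^2$. It places no restriction on the dependence between blocks, and the covariance of $S$ may be singular. Our main result is as follows.

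\begin{theorem}\label{thm:main}
Let $q\in(2,4]$.
\begin{enumerate}[label=(\alph*)]
\item If $S$ has blockwise factors of size $\fa$, then $\rho\leq C\gamma\,\delta_q/\fa^2$.
\item If $S$ has a common factor of size $\fa$, then $\rho\leq C\delta_q/\fa$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{coro:main}
Let $X_i=Y_i/\sqrt n$ with $n^{-1}\sum_i\E\|Y_i\|^4\leq B^4$. Under the assumptions of (a) and (b), respectively,
\[
\rho\leq C\frac{\sigma B}{\fa^2}\left(\frac{\log^5d}{n}\right)^{1/4}
\qquad\text{and}\qquad
\rho\leq C\frac{B}{\fa}\left(\frac{\log^3d}{n}\right)^{1/4}.
\]
\end{corollary}

\begin{rmk}[Positive spectrahedra]
Let $X_i=\eta_iA_i$ with independent signs $\eta_i$ and $\|A_i\|\leq B/\sqrt n$. Suppose that each block $A_i^{(j)}$ is positive or negative semidefinite and that $\sum_iA_i^2\succeq I$. Taking $\zeta_j=n^{-1/2}\sum_i\pm\eta_i$, with the signs of the $A_i^{(j)}$, shows that $S$ has blockwise factors of size $1/B$. Hence $\rho\leq CB^4(\log^5d/n)^{1/4}$. This covers intersections of any number of regular positive spectrahedra of the kind studied by \citet{AY2022}.
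\end{rmk}

The next two theorems need no assumption on the covariance. They apply to the operator norm after replacing $X_i$ with $X_i\oplus(-X_i)$.

\begin{theorem}\label{thm:wass}
For every $q\in(2,4]$, every Hermitian $A$ and every $1$-Lipschitz $\varphi:\R\to\R$,
\[
|\E\varphi(\lambda(A+S))-\E\varphi(\lambda(A+Z))|\leq C\delta_q.
\]
\end{theorem}

For the Kolmogorov distance we follow \citet{Koike2019} and keep the concentration function as a parameter. For a fixed Hermitian $A$, put
\begin{align*}
\rho(A)&:=\sup_{t}|P(\lambda(A+S)\leq t)-P(\lambda(A+Z)\leq t)|,\\
\Theta(A)&:=\sup_{t\in\R,\,\ve>0}\ve^{-1}P(t\leq\lambda(A+Z)\leq t+\ve).
\end{align*}

\begin{theorem}\label{thm:general}
Assume $\Theta(A)<\infty$.
\begin{enumerate}[label=(\alph*)]
\item We have $\rho(A)\leq C\Theta(A)\delta_q$ for $2<q\leq3$. This also holds for $3<q\leq4$ if $\sum_i\E(\tr MX_i)^3=0$ for all Hermitian $M$, for example if the $X_i$ are symmetrically distributed.
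\item In general, $\rho(A)\leq C\Theta(A)\{\sigma\sqrt{\log(dn)}\}^{1/5}\delta_4^{4/5}$.
\end{enumerate}
\end{theorem}

Part (b) gives the rate $n^{-1/5}$ up to logarithms for normalized sums, and we do not claim that this exponent is optimal. The other bounds above are attained, already by diagonal matrices.

\begin{proposition}\label{prop:opt}
Let $q\in(2,4]$, let $d$ exceed a universal constant, and let $0<u\leq(\log d)^{-3/2}$. There are symmetrically distributed diagonal matrices $X_1,\dots,X_n$ with $\min_j\Var(S_{jj})\geq1$ such that $c_0u\log d\leq\delta_q\leq Cu\log d$ and
\[
\gamma+\Theta(0)\leq C\sqrt{\log d},\qquad
\E\lambda(Z)-\E\lambda(S)\geq c_0\delta_q,\qquad
\rho(0)\geq c_0\sqrt{\log d}\,\delta_q.
\]
There is a second example, with $\delta_q$ of the same order and a common factor of size $1$, in which $\rho(0)\geq c_0\delta_q$.
\end{proposition}

\subsection{Comparison to results for hyperrectangles}

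Let $Y_i$ be independent centered random vectors in $\R^d$ whose normalized sum has unit variances, and assume $\E\|Y_i\|_{\ell_\infty}^q\leq B^q$. Theorem \ref{thm:main}(a), applied to the diagonal matrices with entries $\pm Y_{ij}/\sqrt n$, bounds the error over hyperrectangles by
\begin{equation}\label{eq:rect}
C\gamma B(\log d)^{1-1/q}n^{-1/2+1/q},\qquad 2<q\leq4.
\end{equation}
Theorem 2(i) of \citet{CCKK2026} gives \eqref{eq:rect} with an additional factor $\{\log(en)\}^{1/2-1/q}$, and that paper constructs examples attaining \eqref{eq:rect}. So Theorem \ref{thm:main} closes this gap for $q\leq4$, besides extending the bound to matrices. On the other hand, their result holds for every $q>2$. For hyperrectangles and $q>4$, it has a better power of $n$ than ours.

\section{Bootstrap approximation}\label{sec:boot}

The law of $Z$ depends on an unknown covariance, so in applications it has to be estimated. Let $\eta_1,\dots,\eta_n$ be i.i.d.\ symmetric variables, independent of $X=(X_i)_{i=1}^n$, with $\E\eta_i^2=1$ and $b:=(\E\eta_i^4)^{1/4}<\infty$. Gaussian and Rademacher multipliers both qualify. The wild bootstrap version of $S$ is $S^{\mathrm{WB}}:=\sum_i\eta_i(X_i-S/n)$.

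\begin{theorem}\label{thm:boot}
For every Hermitian $A$ with $\Theta(A)<\infty$,
\[
\sup_t\E\big|P(\lambda(A+S^{\mathrm{WB}})\leq t\mid X)-P(\lambda(A+Z)\leq t)\big|\leq Cb\,\Theta(A)\delta_4.
\]
\end{theorem}

Here the supremum is outside the expectation. Under blockwise factors of size $\fa$, the normalization in Section \ref{sec:proofmain} turns this into $\E|P(S^{\mathrm{WB}}\preceq A\mid X)-P(S\preceq A)|\leq Cb\gamma\delta_4/\fa^2$ for every block diagonal $A$.

\section{Fundamental lemmas}\label{sec:lemma}

We first move from $S$ to a sum with a Gaussian component while keeping the third moments fixed. We then use this component to remove the third moments. The two-step strategy is that of \citet{DZ2020} and \citet{Koike2019}. Our path is a variant of the dropout interpolation of \citet{AL2026}, also used by \citet{CCKK2026}, and boundary probabilities are bounded recursively as in \citet{CCKK2022}. Stahl's theorem was introduced into comparison arguments for matrices by \citet{Tropp2025,Tropp2026}. The main new steps are Lemmas \ref{lem:third} and \ref{lem:curv}.

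Assume $0<\delta_q<\infty$. Fix $\ve\geq\delta_q$ and put
\[
\beta:=\ve^{-1}\log d,\qquad z_i:=\beta\|X_i\|.
\]
Then $1/\beta\leq\ve$, $\E\|X_i\|\leq\ve$ and
\begin{equation}\label{eq:scale}
\beta^{-1}\sum_{i=1}^n\E z_i^q=\ve(\delta_q/\ve)^q\leq\ve.
\end{equation}

\subsection{Smooth approximation}

Let $F(M):=\beta^{-1}\log\tr e^{\beta M}$. This function is convex, satisfies $\lambda\leq F\leq\lambda+\ve$, and has derivative $\partial_HF(M)=\tr(RH)$, where $R:=e^{\beta M}/\tr e^{\beta M}$. In particular it is $1$-Lipschitz for the operator norm.

\begin{lemma}\label{lem:stahl}
We have $|\partial_H^3F|\leq2\beta\|H\|\,\partial_H^2F$, and $|\partial_H^kF|\leq C\beta^{k-1}\|H\|^k$ for $1\leq k\leq5$.
\end{lemma}

\begin{proof}
\citet{Stahl2013} proved that, for $H\succeq0$, the function $s\mapsto\tr e^{M-sH}$ is the Laplace transform of a positive measure carried by the convex hull of the spectrum of $H$. Adding a multiple of $I$ removes the sign restriction. Hence $\beta F(M+sH)-\beta F(M)=\log\E e^{\beta sx}$ for a random variable $x$ with $|x|\leq\|H\|$. So $\partial_H^kF(M)$ is $\beta^{k-1}$ times the $k$-th cumulant of $x$, and both claims follow.
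\end{proof}

Let the weight $\omega$ be either the constant $1$ or the function $\omega^\ve(x):=1/\{\ve\cosh(x/\ve)\}$. We call $h\in C^5(\R)$ a \emph{test function} if $|h^{(l)}|\leq C\beta^{l-1}\omega$ for $1\leq l\leq5$. Write
\[
\Psi_t(M):=h(F(M)-t),\qquad\omega_t(M):=\omega(F(M)-t).
\]
Lemma \ref{lem:stahl}, the chain rule and polarization give
\begin{equation}\label{eq:deriv}
|\partial_{H_1}\cdots\partial_{H_k}\Psi_t|\leq C\beta^{k-1}\|H_1\|\cdots\|H_k\|\,\omega_t,\qquad1\leq k\leq5.
\end{equation}
Since $\log\omega$ is $\ve^{-1}$-Lipschitz, we also have
\begin{equation}\label{eq:shift}
\omega_t(M+H)\leq e^{\|H\|/\ve}\omega_t(M),\qquad
\omega_t(M+H)\leq e\sum_{k\in\mathbb{Z}:\,|k|\leq\|H\|/\ve}\omega_{t+k\ve}(M).
\end{equation}

\subsection{Interpolation}

Define $c,p,v$ as functions of $\tau\in[0,2]$ by
\[
(c,p):=\begin{cases}(1+\tau,\ (1+\tau)^{-3}),&0\leq\tau\leq1,\\ (2,\ (2-\tau)/8),&1\leq\tau\leq2,\end{cases}
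\qquad v:=1-pc^2.
\]
Let $\chi_i$ be Bernoulli variables with mean $p$, and let $X_i'$ be a copy of $X_i$, with $z_i':=\beta\|X_i'\|$. We take all of these, the $X_i$ and $Z$ to be independent. For a fixed Hermitian $A$, set
\[
W_\tau:=A+c\sum_{i=1}^n\chi_iX_i+\sqrt v\,Z.
\]
Then $W_0=A+S$ and $W_2=A+Z$. We have $pc^3=1$ on $[0,1]$ and $v\geq1/2$ on $[1,2]$. Put
\[
\varpi:=\sup_{\tau,t}\E\omega_t(W_\tau),\qquad
T_{\tau,t}:=\sum_{i=1}^n\E[\partial_{X_i'}^3\Psi_t(W_\tau);\,z_i'\leq1],\qquad
T_*:=\sup_{1\leq\tau\leq2,\ t}|T_{\tau,t}|.
\]

\begin{lemma}\label{lem:interp}
For all $\tau$ and $t$, we have $|\E\Psi_t(W_\tau)-\E\Psi_t(A+Z)|\leq C\varpi\ve(\delta_q/\ve)^q+T_*$.
\end{lemma}

\begin{proof}
Drop the subscripts $\tau,t$ from $W_\tau,\Psi_t$ and let $W^i:=W-c\chi_iX_i$, which is independent of $(\chi_i,X_i)$. Since $P(c\|X_i\|\leq4\ve)\geq1/2$, the first inequality in \eqref{eq:shift} gives $\sup_t\E\omega_t(W^i)\leq C\varpi$. The second then gives, for deterministic $H$,
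\begin{equation}\label{eq:loo}
\E\omega_t(W^i+H)\leq C(1+\beta\|H\|)\varpi.
\end{equation}
Set
\[
Q_i:=\E\partial_{X_i}^2\Psi(W^i),\qquad T_i:=\E[\partial_{X_i}^3\Psi(W^i);z_i\leq1],\qquad r_i:=\varpi\beta^{-1}\E z_i^q.
\]
We first claim that
\begin{equation}\label{eq:taylor1}
\begin{aligned}
\E[\Psi(W^i+cX_i)-\Psi(W^i)]&=\tfrac12c^2Q_i+\tfrac16c^3T_i+O(r_i),\\
\E\partial_{X_i}\Psi(W^i+cX_i)&=cQ_i+\tfrac12c^2T_i+O(r_i).
\end{aligned}
\end{equation}
Condition on $X_i$ and use \eqref{eq:deriv} and \eqref{eq:loo}. If $z_i\leq1$, Taylor expansion up to the third derivative of $\Psi$ leaves a remainder $O(\varpi\beta^{-1}z_i^4)$. If $z_i>1$, we expand up to the second derivative, and the left side and each term of the expansion are separately $O(\varpi\beta^{-1}z_i^2)$. In both cases the error is $O(\varpi\beta^{-1}z_i^q)$. As $\E\partial_{X_i}\Psi(W^i)=0$, this proves \eqref{eq:taylor1}.

Next we claim that
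\begin{equation}\label{eq:taylor2}
\E\partial_{X_i'}^2\Psi(W)=Q_i+O(r_i),\qquad
\E[\partial_{X_i'}^3\Psi(W);z_i'\leq1]=T_i+O(r_i).
\end{equation}
Let $G(M)$ be either $\E\partial_{X_i}^2\Psi(M)$ or $\E[\partial_{X_i}^3\Psi(M);z_i\leq1]$, and let $a:=\E z_i^2$. Then $|\partial_H^kG|\leq Ca\beta^{k-1}\|H\|^k\omega_t$ for $k=0,1,2$. The case $k=0$ gives $|\E G(W)-\E G(W^i)|\leq Ca\varpi/\beta$. Moreover,
\[
\E[G(W^i+cX_i)-G(W^i)-c\,\partial_{X_i}G(W^i)\mid X_i]=O(a\varpi z_i^2/\beta),
\]
by Taylor's theorem when $z_i\leq1$ and term by term when $z_i>1$. Therefore
\[
|\E G(W)-\E G(W^i)|\leq C\varpi\beta^{-1}\min(a,a^2).
\]
Since $\min(a,a^2)\leq a^{q/2}\leq\E z_i^q$, we obtain \eqref{eq:taylor2}.

Denote derivatives in $\tau$ by dots. For $\tau\neq1$,
\[
\frac{d}{d\tau}\E\Psi(W)=\sum_{i=1}^n\Big\{\dot p\,\E[\Psi(W^i+cX_i)-\Psi(W^i)]+p\dot c\,\E\partial_{X_i}\Psi(W^i+cX_i)+\frac{\dot v}{2}\E\partial_{X_i'}^2\Psi(W)\Big\}.
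\]
Insert \eqref{eq:taylor1} and \eqref{eq:taylor2}. The terms $Q_i$ cancel because $pc^2+v$ is constant, and we are left with
\[
\frac{d}{d\tau}\E\Psi(W)=\frac16\,\frac{d(pc^3)}{d\tau}\,T_{\tau,t}+O\Big(\sum_{i=1}^nr_i\Big).
\]
The derivative of $pc^3$ equals $0$ on $(0,1)$ and $-1$ on $(1,2)$. Integration and \eqref{eq:scale} complete the proof.
\end{proof}

For Kolmogorov bounds we use $\omega=\omega^\ve$ and the logistic test function $h(x)=1/(1+e^{x/\ve})$. Write $\Theta:=\Theta(A)$, and let $\rho_*\geq\rho(A)$ be the supremum over $\tau$ of the Kolmogorov distance between $\lambda(W_\tau)$ and $\lambda(A+Z)$.

\begin{lemma}\label{lem:kol}
For this choice, $\varpi\ve\leq C(\Theta\ve+\rho_*)$ and
\[
\rho_*\leq C\{\Theta\ve+(\Theta\ve+\rho_*)(\delta_q/\ve)^q+T_*\}.
\]
\end{lemma}

\begin{proof}
The variable $\lambda(W_\tau)$ falls in any interval $(x,x+\ve]$ with probability at most $\Theta\ve+2\rho_*$. Since $\omega_t\leq C\ve^{-1}e^{-|\lambda-t|/\ve}$, summing over such intervals gives the first claim.

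Fix $\tau$. Let $D$ be the distribution function of $\lambda(W_\tau)$ minus that of $\lambda(A+Z)$, and put $\Delta:=\sup_t|\E\Psi_t(W_\tau)-\E\Psi_t(A+Z)|$. We have $h(x)=P(\ve\vartheta\geq x)$ for a standard logistic variable $\vartheta$. As $\lambda\leq F\leq\lambda+\ve$, it follows that $|\E D(t+\ve\vartheta)|\leq\Delta+\Theta\ve$ for all $t$.

Suppose $D(x)>0$. Then $D\geq D(x)-4\Theta\ve$ on $[x,x+4\ve]$. Take $t=x+2\ve$ and use $P(|\vartheta|\leq2)\geq3/4$ to get
\[
\tfrac34|D(x)|-\tfrac14\sup|D|\leq\Delta+5\Theta\ve.
\]
If $D(x)<0$, the same inequality follows with $t=x-2\ve$. Hence $\sup|D|\leq2\Delta+10\Theta\ve$, and Lemma \ref{lem:interp} gives the second claim.
\end{proof}

\subsection{The third-order term}

Write $Z=\cZ(g)$, where $g$ is a standard Gaussian vector and $\cZ$ is an injective linear map onto the support of $Z$. Each $X_i$ lies in this support almost surely. So $X_i=\cZ(\xi_i)$ for random vectors $\xi_i$ with $\sum_i\E\xi_i\xi_i^\top=I$. Define
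\[
\mathsf K:=\sum_{i=1}^n\E[\|X_i\|\xi_i\xi_i^\top;z_i\leq1],\qquad
\cV(x):=\cZ(\mathsf Kx),\qquad
\cW(x):=\sum_{i=1}^n\E[\langle x,\xi_i\rangle X_i\otimes X_i;z_i\leq1].
\]
Let $A$ and the $X_i$ be block diagonal. Put $F_j(M):=\beta^{-1}\log\tr e^{\beta M^{(j)}}$ and $\pi_j:=e^{\beta(F_j-F)}$, so that $\sum_j\pi_j=1$. Then $\partial_HF_j=\tr(R_jH)$ for a matrix $R_j\succeq0$ of trace one supported on block $j$. Let $\mathsf H_j(M)\succeq0$ be the matrix of the quadratic form $x\mapsto\partial_{\cZ(x)}^2F_j(M)$.

\begin{lemma}\label{lem:third}
We have $\E\|\cV(g)\|^2+\E\|\cW(g)\|^2\leq C(\ve/\beta)^2$. Moreover, for $1\leq\tau\leq2$,
\[
|T_{\tau,t}|\leq C\beta\,\E\Big[\omega_t(W_\tau)\Big\{\|\cW(g)\|+\sum_{j=1}^m\pi_j(W_\tau)\tr(\mathsf K\mathsf H_j(W_\tau))\Big\}\Big].
\]
\end{lemma}

\begin{proof}
Both $\cV(x)$ and $\cW(x)$ have the form $\sum_i\E[\langle x,\xi_i\rangle Y_i]$ with Hermitian $Y_i$ satisfying $\|Y_i\|\leq\|X_i\|^21_{\{z_i\leq1\}}$. The coordinates of $(\xi_i)_i$ are orthonormal in the direct sum of $n$ copies of $L^2(P)$. For a unit vector $u$, Bessel's inequality and \eqref{eq:scale} therefore give
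\[
\sum_k\Big|\sum_i\E[\xi_{ik}Y_iu]\Big|^2\leq\sum_i\E[\|X_i\|^4;z_i\leq1]\leq\ve/\beta^3.
\]
Since the matrices have size at most $d^2$ and $\log d=\beta\ve$, the first claim follows from \eqref{eq:nck}.

On block diagonal matrices, $\Psi_t=\Phi(F_1,\dots,F_m)$ for a function $\Phi$ with partial derivatives
\[
\Phi_j=h'\pi_j,\qquad\Phi_{jk}=h''\pi_j\pi_k+\beta h'(\pi_j1_{\{j=k\}}-\pi_j\pi_k).
\]
Thus $|\Phi_j|\leq C\omega_t\pi_j$ and $\sum_k|\Phi_{jk}|\leq C\beta\omega_t\pi_j$. Put $P_H:=\sum_{j,k}\Phi_{jk}\,\partial_HF_j\,\partial_HF_k$. Then
\[
\partial_H^3\Psi_t=\partial_HP_H+\sum_{j,k}\Phi_{jk}\,\partial_HF_k\,\partial_H^2F_j+\sum_j\Phi_j\,\partial_H^3F_j.
\]
By Lemma \ref{lem:stahl} for each block, the last two sums are $O(\beta\omega_t\|H\|\sum_j\pi_j\partial_H^2F_j)$. Taking $H=X_i'$, averaging on $\{z_i'\leq1\}$ and summing over $i$ turns this into $O(\beta\omega_t\sum_j\pi_j\tr(\mathsf K\mathsf H_j))$.

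For the first term and $H=\cZ(\xi)$, Gaussian integration by parts gives $\E\partial_HP_H(W_\tau)=v^{-1/2}\E[\langle g,\xi\rangle P_H(W_\tau)]$. Its contribution to $T_{\tau,t}$ is therefore
\[
v^{-1/2}\,\E\sum_{j,k}\Phi_{jk}\tr\{(R_j\otimes R_k)\cW(g)\}=O\big(\beta\,\E[\omega_t(W_\tau)\|\cW(g)\|]\big).\qedhere
\]
\end{proof}

\subsection{Curvature in a boundary layer}

The argument of \citet{Nazarov2003} bounds Gaussian surface area by moving the boundary along its normals. The next lemma keeps the second-order term of the Jacobian of such a map, which records the curvature.

\begin{lemma}\label{lem:curv}
Let $f_1,\dots,f_m$ be smooth convex functions, and suppose that $\langle w_j,\nabla f_j\rangle\equiv1$ for vectors $w_j$ with $|w_j|\leq1$. Let $\mathsf B\succeq I$ be a symmetric matrix and $N$ a seminorm such that $|\langle x,\mathsf B\nabla f_j(x')\rangle|\leq N(x)$ for all $x,x',j$. Put $f:=\max_jf_j$ and $\Lambda^2:=\E N(g)^2$, and assume that the maximizing index $J$ at $g$ is almost surely unique. Then, for every interval $\mathcal I$ of length $\ell>0$,
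\[
P(f(g)\in\mathcal I)\leq C\ell\Lambda,\qquad
\E[N(g)+\tr(\mathsf B\nabla^2f_J(g));\,f(g)\in\mathcal I]\leq C\ell\Lambda^2.
\]
\end{lemma}

\begin{proof}
If $|\langle u,\cdot\rangle|\leq N$, then $|u|^2=\E\langle u,g\rangle^2\leq\Lambda^2$. Hence $N$ is $\Lambda$-Lipschitz and $|\mathsf B\nabla f_j|\leq\Lambda$.

Choose a smooth convex $\psi$ with $0\leq\psi'\leq1$ such that $\psi'\geq1/4$ and $\psi''\geq1/(4\ell)$ on $\mathcal I$. The function $\psi\circ f$ is convex, and it is smooth on the open set $\mathcal O$ where $J$ is unique. For $s>0$, define on $\mathcal O$ the map
\[
\Gamma_s(x):=x+s\mathsf B\nabla(\psi\circ f)(x).
\]
It is injective, because convexity gives $\langle\mathsf B^{-1}(\Gamma_s(x)-\Gamma_s(x')),x-x'\rangle>0$ for $x\neq x'$. Its Jacobian is $\det(I+s\mathsf M)$, where
\[
\mathsf M:=\psi''uu^\top+\psi'Q,\qquad u:=\mathsf B^{1/2}\nabla f_J,\qquad Q:=\mathsf B^{1/2}\nabla^2f_J\,\mathsf B^{1/2}.
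\]
The vector $w:=\mathsf B^{-1/2}w_J$ satisfies $|w|\leq1$, $\langle w,u\rangle=1$ and $Qw=0$. If $u'$ is the component of $u$ orthogonal to $w$, then $|u|^2\geq1+|u'|^2$ and $u^\top Qu\leq|u'|^2\tr Q$. So $|u|^2\tr Q-u^\top Qu\geq\tr Q$. As $\mathsf M\succeq0$, on $\{f\in\mathcal I\}$ we get
\begin{equation}\label{eq:jac}
\det(I+s\mathsf M)\geq s\tr\mathsf M+\frac{s^2}2\{(\tr\mathsf M)^2-\tr\mathsf M^2\}\geq s\psi''+s^2\psi'\psi''\tr Q\geq\frac{s+s^2\tr Q}{16\ell}.
\end{equation}

Let $D_0:=\{N\leq2\Lambda\}$ and $D_k:=\{2^k\Lambda<N\leq2^{k+1}\Lambda\}$ for $k\geq1$. On $D_k\cap\mathcal O$ we use $s=s_k:=2^{-k}/\Lambda$. The displacement $y:=\Gamma_s(x)-x$ then satisfies $|y|\leq1$ and $\langle x,y\rangle\leq2$. So the Gaussian density at $\Gamma_s(x)$ is at least $e^{-5/2}$ times its value at $x$. For $k\geq1$ we also have $N(\Gamma_s(x))\geq2^{k-1}\Lambda$. The change of variables formula and \eqref{eq:jac} yield
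\[
\E[s_k+s_k^2\tr Q;\,f(g)\in\mathcal I,\ g\in D_k]\leq C\ell P_k,
\]
where $P_0:=1$ and $P_k:=P(N(g)\geq2^{k-1}\Lambda)$ for $k\geq1$. Finally, $\sum_k4^kP_k\leq C$ by the definition of $\Lambda$. Both claims follow on summing over $k$, since $N\leq2/s_k$ on $D_k$.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{sec:proof2}

From now on $K\geq1$ is a sufficiently large universal constant, and the constants $C$ do not depend on it until it has been fixed.

\subsection{Proof of Theorem \ref{thm:wass}}

Take $\ve=\delta_q$ and $\omega\equiv1$, and regard all matrices as a single block. Mollifying $\varphi$ at scale $1/\beta$ gives a test function $h$ with $|h\circ F-\varphi\circ\lambda|\leq C\ve$. For $1\leq\tau\leq2$, Gaussian integration by parts gives
\begin{equation}\label{eq:total}
\E\tr(\mathsf K\mathsf H_1(W_\tau))=v^{-1/2}\E\tr(R_1\cV(g))\leq\sqrt2\,\E\|\cV(g)\|\leq C\ve/\beta.
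\end{equation}
So $T_*\leq C\ve$ by Lemma \ref{lem:third}, and Lemma \ref{lem:interp} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Put $w_j:=\E[\zeta_j\sum_i\xi_i]$. Then $|w_j|\leq1$ and $a_j:=\cZ(w_j)^{(j)}=\E[\zeta_jS^{(j)}]\succeq\fa I$. Multiply every matrix on both sides by $\bigoplus_ja_j^{-1/2}$. This leaves $\rho$ unchanged and multiplies $\gamma$ and $\delta_q$ by at most $1/\fa$. We may therefore assume that $\fa=1$ and $\cZ(w_j)^{(j)}=I$ for all $j$. Since $\rho\leq\sup_A\rho(A)$, it suffices to bound $\rho(A)$ for a fixed block diagonal $A$. We take $\ve=K\delta_q$.

(a) Let $y$ be a block diagonal matrix, $v\in[1/2,1]$ and $\theta\geq0$. Put $W:=y+\sqrt v\,\cZ(g)$ and
\[
\mathsf B:=I+\theta\mathsf K,\qquad N(x):=\|\cZ(x)\|+\theta\|\cV(x)\|+\theta\|\cW(x)\|.
\]
Let $G_1,\dots,G_m$ be independent standard Gumbel variables, independent of $g$, and define
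\[
f_j(x):=v^{-1/2}\{F_j(y+\sqrt v\,\cZ(x))+G_j/\beta\}.
\]
Then $\langle x,\nabla f_j\rangle=\tr(R_j\cZ(x))$ and $\nabla^2f_j=\sqrt v\,\mathsf H_j$. Thus the hypotheses of Lemma \ref{lem:curv} hold for almost every value of $(G_j)_j$.

By the Gumbel-max identity, conditionally on $g$, the index $J$ has law $(\pi_j(W))_j$ and is independent of $\sqrt vf(g)-F(W)$. The latter is distributed as $G_1/\beta$, so it lies in $[0,1/\beta]$ with probability at least $0.3$. Given an interval $\mathcal I$ of length $\ell$, apply Lemma \ref{lem:curv} to $v^{-1/2}(\mathcal I+[0,1/\beta])$ and average over the $G_j$. We obtain
\begin{gather}
P(F(W)\in\mathcal I)\leq C(\ell+1/\beta)\Lambda,\label{eq:layer1}\\
\theta\,\E\Big[\|\cW(g)\|+\sum_j\pi_j(W)\tr(\mathsf K\mathsf H_j(W));\,F(W)\in\mathcal I\Big]\leq C(\ell+1/\beta)\Lambda^2.\label{eq:layer2}
\end{gather}

For $\theta=0$, inequality \eqref{eq:layer1} holds for every $\beta>0$, and $\Lambda^2=\E\|Z\|^2\leq C\gamma^2$ by the equivalence of Gaussian moments. Letting $\beta\to\infty$ with $v=1$ gives
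\begin{equation}\label{eq:nazarov}
\Theta(A)\leq C\gamma.
\end{equation}

Now return to $\beta=\ve^{-1}\log d$ and take $\theta=\gamma\beta/\ve$. Then $\Lambda\leq C\gamma$ by Lemma \ref{lem:third}. Condition on $y=A+c\sum_i\chi_iX_i$, cover $\R$ by intervals of length $\ve$, and use $\omega^\ve(x)\leq2\ve^{-1}e^{-|x|/\ve}$. Lemma \ref{lem:third} and \eqref{eq:layer2} give
\[
T_*\leq C\beta\gamma^2/\theta=C\gamma\ve.
\]
By Lemma \ref{lem:kol} and \eqref{eq:nazarov}, $\rho_*\leq C\gamma\ve+CK^{-2}\rho_*$. For large $K$ this proves (a).

(b) We may regard all matrices as a single block, so that $\cZ(w)=I$ for a vector $w$ with $|w|\leq1$. Write $g=g'+\zeta w/|w|$, where $\zeta$ is standard normal and independent of $g'$. Changing $\zeta$ adds a multiple of $I$ to $W_\tau$. Hence $\Theta(A)\leq1$, and $\mathsf H_1(W_\tau)$ does not depend on $\zeta$. For $\tau\geq1$, the variable $F(W_\tau)$ is affine in $\zeta$ with slope at least $2^{-1/2}$. Since $\int\omega^\ve\leq C$, the integral of $(1+|\zeta|)\omega_t(W_\tau)$ over $\zeta$ alone is at most $C$.

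Next, $\|\cW(g)\|\leq\|\cW(g')\|+|\zeta|\,\|\cW(w/|w|)\|$. By Jensen's inequality, both $\E\|\cW(g')\|$ and $\|\cW(w/|w|)\|$ are at most $C\E\|\cW(g)\|$. Lemma \ref{lem:third} and \eqref{eq:total} now give $T_*\leq C\ve$, and we conclude as in (a).\qed

\medskip
Corollary \ref{coro:main} follows because $\delta_4\leq B(\log^3d/n)^{1/4}$ and $\gamma\leq C\sigma\sqrt{\log d}$.

\subsection{Proof of Theorem \ref{thm:general}}

(a) If $q\leq3$, then \eqref{eq:deriv} gives $T_*\leq C\varpi\beta^{-1}\sum_i\E[z_i^3;z_i\leq1]$. If $q>3$ and the third moments vanish, we may replace the event $\{z_i'\leq1\}$ in $T_{\tau,t}$ by its complement, at the cost of a sign. This gives $T_*\leq C\varpi\beta^{-1}\sum_i\E[z_i^3;z_i>1]$. In both cases $T_*\leq C\varpi\ve(\delta_q/\ve)^q$ by \eqref{eq:scale}. Lemma \ref{lem:kol} with $\ve=K\delta_q$ proves the claim.

(b) Let $q=4$ and $\kappa:=2\sigma\sqrt{\log(dn)}$. By \eqref{eq:nck}, $\E(\|Z\|-\kappa)_+\leq\sigma/n$, so $\gamma\leq2\kappa$. With probability at least $1/2$ we have $|\lambda(A+Z)-\lambda(A)|\leq2\gamma$. Therefore
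\begin{equation}\label{eq:lower}
\Theta\geq1/(8\gamma)\geq1/(16\kappa).
\end{equation}
The claim is thus trivial when $\delta_4>\kappa$. Otherwise $\ve:=K\kappa^{1/5}\delta_4^{4/5}$ satisfies $\ve\geq K\delta_4$.

Fix $\tau\in[1,2]$, $t$ and $y$. Put $U(y):=\E\Psi_t(y+\sqrt vZ)$ and $\Omega:=\E\omega_t(y+\sqrt vZ)$. As $F$ is convex and $h$ is decreasing and log-concave, $\Psi_t$ is log-concave. So is $U$, because marginals of log-concave functions are log-concave \citep{Prekopa1973}. Write $U_k:=\partial_H^kU(y)$. Then $|U_1|\leq U\|H\|/\ve$ and $U_1^2/U-U_2/2\geq0$. We claim that, for all $s>0$ and all $H$,
\begin{equation}\label{eq:landau}
|U_3|\leq\frac6s\Big(\frac{U_1^2}{U}-\frac{U_2}{2}\Big)+Cs\beta^3\|H\|^4\Omega.
\end{equation}
If $s\|H\|>\ve$, this follows from $|U_3|\leq C\beta^2\|H\|^3\Omega$. If $s\|H\|\leq\ve$, log-concavity gives
\[
U(y\pm sH)\leq Ue^{\pm sU_1/U}\leq U\pm sU_1+s^2U_1^2/U.
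\]
By \eqref{eq:deriv} and \eqref{eq:shift}, the left side equals $U\pm sU_1+s^2U_2/2\pm s^3U_3/6+O(s^4\beta^3\|H\|^4\Omega)$. Choosing the sign proves \eqref{eq:landau}.

Take $H=X_i'$, average, and sum over $i$. Gaussian integration by parts and $0<\Psi_t<1$ give
\[
\sum_i\E\frac{U_1^2}{U}=\frac{|\E[g\Psi_t(y+\sqrt vZ)]|^2}{vU}\leq2,\qquad
\Big|\sum_i\E U_2\Big|\leq C\E[\omega_t(y+\sqrt vZ)\|Z\|].
\]
The last expectation is at most $\kappa\Omega+\sigma/(n\ve)$. Here $\sigma/(n\ve)\leq1$, because $\sigma^2\leq\sum_i\E\|X_i\|^2\leq\sqrt n\,\delta_4^2$. Now average over $y=A+c\sum_i\chi_iX_i$ and put $\Pi:=\Theta+\rho_*/\ve$. Using \eqref{eq:lower} and $\varpi\leq C\Pi$, we get
\[
T_*\leq C\Pi\,(\kappa/s+s\delta_4^4/\ve^3).
\]
The best choice of $s$ gives $T_*\leq CK^{-5/2}(\Theta\ve+\rho_*)$. Lemma \ref{lem:kol} then yields $\rho_*\leq C\Theta\ve$ for large $K$.\qed

\subsection{Proof of Proposition \ref{prop:opt}}

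Let $M:=\lfloor\sqrt d\rfloor$ and $k:=\lfloor(\log M)/4\rfloor$. Let the diagonal entries of $S$ be $U_j+V_l$ for $1\leq j,l\leq M$, repeating one of them to reach size $d$. Here the $U_j$ are independent standard normal variables, and $V_l:=u\sum_{i=1}^k\eta_{il}$ with independent signs $\eta_{il}$. The $V_l$ account for $k$ summands of norm $u$. We split $(U_j)_j$ into so many i.i.d.\ Gaussian summands that they contribute at most $ku^q$ to $\sum_i\E\|X_i\|^q$. Then $\delta_q$ is of order $ku$, and $\gamma\leq C\sqrt{\log d}$.

Put $U_*:=\max_jU_j$. We have $\lambda(S)\leq U_*+ku$. On the other hand, $\lambda(Z)$ is distributed as $U_*+G$, where $G$ is independent of $U_*$ and distributed as $u\sqrt k\,U_*$. Since $2\sqrt k\leq\sqrt{\log M}$, as $d\to\infty$ we have, uniformly in $u$,
\[
P(G\geq2ku)\to1,\qquad\E(ku-G)_+=o(ku).
\]
This gives $\E\lambda(Z)-\E\lambda(S)\geq c_0ku$.

Choose $t_0$ with $P(U_1>t_0)=1/M$. The density of $U_*$ is at most $C\sqrt{\log d}$ everywhere, which bounds $\Theta(0)$. It is at least $c_0\sqrt{\log d}$ on $[t_0-(\log d)^{-1/2},t_0]$, and $ku\leq(\log d)^{-1/2}$. Therefore
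\begin{align*}
\rho(0)&\geq P(U_*\leq t_0)-P(U_*+G\leq t_0+ku)\\
&\geq\sqrt{\log d}\,\{c_0ku\,P(G\geq2ku)-C\E(ku-G)_+\}\geq c_0\sqrt{\log d}\,ku.
\end{align*}
For the second example, keep $G$ as above but replace all the $U_j$ by a single standard normal variable. The same argument with $t_0=0$ gives $\rho(0)\geq c_0ku$.\qed

\section{Proofs for Section \ref{sec:boot}}\label{sec:proof3}

Take $q=4$, $\ve=Kb\delta_4$ and $\omega=\omega^\ve$, and put $S^*:=\sum_i\eta_iX_i$. The summands $\eta_iX_i$ are symmetrically distributed and have the same covariances as the $X_i$. So Theorem \ref{thm:general}(a) gives
\begin{equation}\label{eq:uncond}
\sup_t|P(\lambda(A+S^*)\leq t)-P(\lambda(A+Z)\leq t)|\leq C\Theta\ve.
\end{equation}
It remains to show that conditioning on $X$ changes little. For a test function $h$, define
\[
\phi_t:=\E[\Psi_t(A+S^*)\mid X],\qquad\Omega_t:=\E[\omega_t(A+S^*)\mid X],\qquad\Xi^2:=\sup_t\E\Omega_t^2<\infty.
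\]
By \eqref{eq:uncond}, $\E\Omega_t\leq C\Theta$. Let $\phi_t^i$ and $\Omega_t^i$ be the same quantities with $X_i$ replaced by $0$. By \eqref{eq:shift}, $\Omega_t\geq c_0\Omega_t^i1_{\{\|X_i\|\leq2\ve\}}$. Since $\Omega_t^i$ is independent of $X_i$, it follows that $\E(\Omega_t^i)^2\leq C\Xi^2$.

Put $W^i:=A+S^*-\eta_iX_i$. For a deterministic $H$, the variable
\[
\E[\Psi_t(W^i+H)-\Psi_t(W^i)-\partial_H\Psi_t(W^i)\mid X]
\]
has $L^2$ norm at most $C\beta\|H\|^2\Xi$. Indeed, for $\|H\|\leq\ve$ we use Taylor's theorem with the first inequality in \eqref{eq:shift}. For $\|H\|>\ve$ we use \eqref{eq:deriv} with $k=1$ and the second inequality in \eqref{eq:shift}. Now condition on $X_i$, take $H=\eta_iX_i$ and average over $\eta_i$. The linear term has mean zero, so Minkowski's inequality gives $\E(\phi_t-\phi_t^i)^2\leq C\beta^2\Xi^2\E\|X_i\|^4$. By the Efron--Stein inequality,
\begin{equation}\label{eq:es}
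\Var\phi_t\leq\sum_{i=1}^n\E(\phi_t-\phi_t^i)^2\leq CK^{-4}\ve^2\Xi^2.
\end{equation}
The function $h=\ve\omega^\ve$ is itself a test function. For this choice \eqref{eq:es} gives $\Xi^2\leq C\Theta^2+CK^{-4}\Xi^2$. Hence $\Xi\leq C\Theta$ for large $K$, and $\E|\phi_t-\E\phi_t|\leq C\Theta\ve$ for every test function.

Finally, take a test function with $1_{(-\infty,0]}\leq h\leq1_{(-\infty,\ve]}$ and $|h'|\leq C/\ve$. Then
\[
1_{\{\lambda\leq t-2\ve\}}\leq\Psi_{t-\ve}\leq1_{\{\lambda\leq t\}}\leq\Psi_{t+\ve}\leq1_{\{\lambda\leq t+2\ve\}}.
\]
Together with \eqref{eq:uncond}, this proves the theorem for $S^*$. To pass to $S^{\mathrm{WB}}$, note that symmetrization and \eqref{eq:nck} give $\E\|S\|+\gamma\leq Cn^{1/4}\delta_4$. Thus
\[
\E|\Psi_t(A+S^{\mathrm{WB}})-\Psi_t(A+S^*)|\leq\frac{C\E\|S\|}{\ve\sqrt n}\leq Cn^{-1/4}\leq C\Theta\delta_4,
\]
where the last step uses $\Theta\geq1/(8\gamma)$ from \eqref{eq:lower}. This completes the proof of Theorem \ref{thm:boot}.\qed

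\end{document}
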